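\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}

\title{Power Control for User Cooperation\\ with Arbitrary Inter-User Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\muv}{\bm{\mu}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\pb}{\bar{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fD}{\mathsf{D}}

\begin{document}
\maketitle

\begin{abstract}
For the two user fading Gaussian multiple access channel with cooperation, we determine the optimal power allocation for block Markov superposition coding with Gaussian codebooks on the whole boundary of the rate region. This includes the states where both inter-user links are weaker than the direct links, which earlier fading solutions treat suboptimally, at a cost of up to one bit of sum rate. We then show that a message dependent rotation of the codewords achieves a larger region, and we find its optimal policies as well. Under Rayleigh fading, and any other fading with full support, the enlargement is strict wherever neither rate is at its single user maximum. Gaussian codebooks are therefore not optimal for block Markov superposition coding, even with optimal power control.
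\end{abstract}

\noindent{\em Index terms:} Block Markov coding, duality, fading, multiple access channel, power control, user cooperation.

\section{Introduction}

Wireless transmitters overhear each other, and can use what they hear to send common information coherently. Establishing this information consumes power. The benefit of cooperation in a fading channel thus depends on how the power is divided, both among the channel states and among the parts of each codeword.

The underlying coding theorem is that of Willems, van der Meulen and Schalkwijk \cite{willems} for the multiple access channel (MAC) with generalized feedback. Sendonaris, Erkip and Aazhang \cite{sea} applied it to the fading Gaussian MAC. Each user superimposes three Gaussian signals: a direct signal for the receiver, a signal to be decoded by the partner, and a common signal.

Kaya and Ulukus \cite{ku} studied power control for this scheme. They proved that, for the sum rate, each user needs only one of its first two signals in each state. If at least one inter-user link is stronger than the corresponding direct link, they identified that signal and obtained a concave problem for the whole region. For the remaining states, their case 4, they gave three candidates and fixed one of them, in which both users transmit directly. They noted that this may be suboptimal.

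Mesbah and Davidson \cite{md} derived convex formulations and closed form powers for a channel with fixed gains. The fading problem is different, because its rate bounds are averaged over the states before their minimum is taken. Bak{\i}m and Kaya \cite{bk} extended \cite{ku} to OFDMA and solved the optimality conditions in closed form, but kept the same choice in case 4. For fixed gains, Tuninetti \cite{tuninetti} determined the capacity region to within two bits. The exact capacity is unknown.

In this paper, we solve the fading problem with no restriction on case 4. For the sum rate, it is enough that one user transmits directly while the other sends to its partner (Proposition 1). At other boundary points one user may need both signals, so the structure found in \cite{ku} does not extend to the whole region. We reduce the problem exactly to a convex minimization over four multipliers, in which each state requires the comparison of at most ten explicit allocations (Propositions 3 and 4).

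This solution raises the question whether Gaussian codebooks are themselves optimal. We show that they are when case 4 has probability zero, and that they are not when the fading has full support (Propositions 5 and 6). If the common message selects a unitary rotation of both codewords, one obtains a larger region, which contains the rates of all vector inputs in each state that are Gaussian given the common codeword (Proposition 2).

Several ingredients come from earlier work. The waterfilling formulas outside case 4, and those for two direct signals, are in \cite{ku,bk,tsehanly}, and we claim no priority over \cite{md} for fixed gain power formulas. The non-concavity in case 4 resembles the one behind Costa's scheme for the Z-interference channel \cite{costa}. The use of an atomless distribution to close a duality gap follows \cite{luozhang}. Letting a schedule carry information is in the spirit of Kramer's random switching for half-duplex relays \cite{kramer}. Our use of Fiedler's inequality follows Nair and Ng \cite{nairng}, and the power split in Proposition 6 is adapted from Etkin, Tse and Wang \cite{etw}.

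\section{System Model}

The receiver and the two transmitters observe
\begin{equation}
Y_0=\sqrt{s_{10}}X_1+\sqrt{s_{20}}X_2+Z_0,\quad
Y_1=\sqrt{s_{21}}X_2+Z_1,\quad
Y_2=\sqrt{s_{12}}X_1+Z_2,
\end{equation}
where the noises are independent $\mathcal{CN}(0,1)$, and logarithms are natural. The state $s=(s_{10},s_{20},s_{12},s_{21})$ is the value of a stationary ergodic process known to all nodes. Its marginal $S$ takes values in $(0,\infty)^4$ and satisfies $E\log(1+\|S\|)<\infty$. User $i$ has an average power budget $\pb_i>0$. Throughout, $j$ denotes the partner of $i$.

We use the following result \cite{willems,sea}. Let $(V_1,X_1)$ and $(V_2,X_2)$ be conditionally independent given $U$, and let the inputs meet the power constraints. Put
\begin{align}
I_i&=I(V_i;Y_j|X_j,U)+I(X_i;Y_0|X_j,V_i,U),\qquad i=1,2,\nonumber\\
I_3&=I(V_1;Y_2|X_2,U)+I(V_2;Y_1|X_1,U)+I(X_1,X_2;Y_0|V_1,V_2,U),\nonumber\\
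I_4&=I(X_1,X_2;Y_0).\nonumber
\end{align}
Then on a memoryless channel all non-negative rate pairs with
\begin{equation}\label{region}
R_1\le I_1,\qquad R_2\le I_2,\qquad R_1+R_2\le\min\{I_3,I_4\}
\end{equation}
are achievable. With fading, the input law depends on the state, and each $I_k$ and each power is averaged over $S$. We write $\cW_1$ for the union of these regions over all input laws. We define $\cW_n$ in the same way, with vector inputs for $n$ uses of each state, and with the $I_k$ and the powers divided by $n$.

The Gaussian scheme takes $V_i=X_{ij}$ and
\begin{equation}\label{gauss}
X_i=\sqrt{p_{i0}}X_{i0}+\sqrt{p_{ij}}X_{ij}+\sqrt{p_{U_i}}U,
\end{equation}
with independent $\mathcal{CN}(0,1)$ components. Let $\pv$ be the vector of the six powers, and $p_i=p_{i0}+p_{ij}+p_{U_i}$. It is convenient to measure powers at the receiver:
\[
x_i=s_{i0}p_{i0},\quad y_i=s_{i0}p_{ij},\quad u_i=s_{i0}p_{U_i},\quad q_i=x_i+y_i,\quad m_i=s_{i0}/s_{ij}.
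\]
Define also
\[
w=(\sqrt{u_1}+\sqrt{u_2})^2,\qquad N=1+q_1+q_2+w,\qquad r_i=\log\frac{m_i+q_i}{m_i+x_i}.
\]
In a given state, the bounds $I_1,\dots,I_4$ become
\begin{equation}\label{f}
f_i=r_i+\log(1+x_i),\qquad f_3=r_1+r_2+\log(1+x_1+x_2),\qquad f_4=\log N.
\end{equation}
They satisfy
\begin{equation}\label{growth}
\max\{f_1,f_2\}\le f_3\le f_1+f_2,\qquad
0\le f_k\le2\log(1+\|s\|)+2\log(1+2p_1+2p_2).
\end{equation}

A {\em policy} is a conditional law of $\pv$ given $S$, where randomness represents time sharing. It is feasible if $E[p_i]\le\pb_i$ for $i=1,2$. Let $F_k=E[f_k]$, and let $\cR$ be the union over feasible policies of the regions (\ref{region}) with $I_k=F_k$. For atomless fading, $\cR$ is the region of \cite{ku}, since time sharing will turn out to be unnecessary. We also consider the region $\cR^+\supseteq\cR$ obtained by replacing $F_4$ with
\begin{equation}
F_4^+=E\big[\log E[N|S]\big].
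\end{equation}

We trace the boundaries by maximizing $\mu_1R_1+\mu_2R_2$. By symmetry and continuity we may assume $\mu_1\ge\mu_2>0$. For a given policy put $\Sigma=\min\{F_3,F_4\}$. Since $\Sigma\le F_1+F_2$, the best pair is $R_1=\min\{F_1,\Sigma\}$, $R_2=\Sigma-R_1$. Its value is
\begin{equation}\label{Rmu}
R_{\muv}=\mu_2\Sigma+(\mu_1-\mu_2)\min\{F_1,\Sigma\}
=\min_{(\alpha,\beta,\gamma)\in\Lambda}(\alpha F_1+\beta F_3+\gamma F_4),
\end{equation}
where $\Lambda=\{\alpha,\beta,\gamma\ge0:\ \alpha+\beta+\gamma=\mu_1,\ \alpha\le\mu_1-\mu_2\}$. For $\cR^+$ the same holds with $F_4^+$.

\section{Structure of the Rate Region and the Optimal Policies}

We first find which powers can be set to zero. Cases 1--3 below are those of \cite{ku}, except that we move the ties $m_i=1$ out of case 4.

\begin{proposition}
Any policy can be modified, without changing its average powers or decreasing $R_{\muv}$, so that
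\begin{enumerate}\setlength{\itemsep}{0pt}
\item $p_{10}=p_{20}=0$, if $m_1\le1$ and $m_2\le1$;
\item $p_{10}=p_{21}=0$, if $m_1\le1<m_2$;
\item $p_{12}=p_{20}=0$, if $m_2\le1<m_1$;
\item either $p_{12}=p_{20}=0$ or $p_{21}=0$, if $m_1>1$ and $m_2>1$.
\end{enumerate}
If $\mu_1=\mu_2$, the second alternative in case 4 can be replaced by $p_{10}=p_{21}=0$. These statements hold for both $\cR$ and $\cR^+$.
\end{proposition}

\begin{Proof}
Fix $q_i$ and $u_i$, and hence $N$. Since $\partial f_i/\partial x_i$ has the sign of $m_i-1$,
\begin{equation}\label{g}
f_i\le g_i:=\log\left(1+\frac{q_i}{\min\{1,m_i\}}\right).
\end{equation}
Equality holds for $x_i=0$ if $m_i\le1$, and for $x_i=q_i$ if $m_i>1$. In cases 1--3 these choices have $x_1x_2=0$. They give $f_3=g_1+g_2$, and so maximize $f_1$, $f_2$ and $f_3$ together.

In case 4, $f_1$ does not depend on $x_2$, and
\[
\frac{\partial f_3}{\partial x_2}=\frac{m_2-1-x_1}{(1+x_1+x_2)(m_2+x_2)}
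\]
has a sign independent of $x_2$. We may therefore take $x_2=q_2$ or $x_2=0$. If $x_2=0$, then $f_3=f_1+r_2$, and $x_1=q_1$ maximizes both $f_1$ and $f_3$.

If $\mu_1=\mu_2$, then $f_1$ is irrelevant, and the same argument lets us take $x_1\in\{0,q_1\}$ when $x_2=q_2$. It remains to remove the allocation $(x_1,x_2)=(q_1,q_2)$, for which $f_3=\log(1+t)$ with $t=q_1+q_2>0$. Replace it by $(x_1,x_2)=(t,0)$ with probability $q_1/t$, and by $(0,t)$ otherwise. This preserves $f_3$, $N$ and the average powers.
\end{Proof}

Three faces of the set of allocations will recur in case 4:
\[
\begin{array}{lll}
\fA:\ y_1=x_2=0,&f_1=\log(1+x_1),&f_3=f_1+\log(1+y_2/m_2),\\
\fB:\ x_1=y_2=0,&f_1=\log(1+y_1/m_1),&f_3=f_1+\log(1+x_2),\\
\fC:\ y_1=y_2=0,&f_1=\log(1+x_1),&f_3=\log(1+x_1+x_2).
\end{array}
\]
On each face, $f_1$, $f_3$, $N$ and $f_4$ are concave in $\pv$. The choice made in \cite{ku,bk} is $\fC$, and it is the one face that the sum rate never needs.

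\begin{corollary}
The maximum sum rate of $\cR$ is the value of a concave program.
\end{corollary}

\begin{Proof}
By Proposition 1 and Jensen's inequality, one allocation per state suffices in cases 1--3, where the bounds are concave. In case 4 it suffices to use one allocation $\pv^{\fA}$ on $\fA$ for a fraction $\tau(s)$ of the time, and one allocation $\pv^{\fB}$ on $\fB$ otherwise. In the variables $\tau$, $\mathbf a=\tau\pv^{\fA}$ and $\mathbf b=(1-\tau)\pv^{\fB}$, the power constraints are linear. For $k=3,4$, the contribution of the state is
\[
\tau f_k(\mathbf a/\tau)+(1-\tau)f_k\big(\mathbf b/(1-\tau)\big),
\]
where a term with zero weight is read as zero. This is a sum of perspectives of concave functions, and is therefore concave.
\end{Proof}

If case 4 has probability zero, Jensen's inequality also gives $\cR^+=\cR$. In case 4, however, time sharing may make the received power $N$ fluctuate, which lowers $F_4$. This loss can be removed, because $I_4$ is the only bound that is not conditioned on $U$.

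\begin{proposition}
Every rate pair in $\cR^+$ is achievable. Conversely, consider any inputs in the definition of $\cW_n$ such that each $(V_i,X_i)$, given $U$, is a proper complex Gaussian vector, with mean and covariance depending arbitrarily on $U$. Then their region (\ref{region}) is contained in $\cR^+$.
\end{proposition}

\begin{Proof}
We first reduce to finitely many states and allocations. Choose finitely valued functions $\hat S$ of $S$, converging to $S$, with
\[
0\le\hat S_{i0}\le S_{i0},\qquad 0\le\hat S_{ij}\le S_{ij}\hat S_{i0}/S_{i0}.
\]
The nodes can simulate the channel $\hat S$: user $i$ attenuates its input, and its partner scales its observation and adds noise. Choose also finitely valued $\hat\pv\le\pv$ converging to $\pv$, and use the conditional law of $\hat\pv$ given $\hat S$ as the policy. Let $\hat N$ be the corresponding received power. Jensen's inequality gives $E\log E[\hat N|\hat S]\ge E\log E[\hat N|S]$. By Fatou's lemma, none of $F_1,F_2,F_3,F_4^+$ decreases in the limit.

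For a finite law, group the channel uses by state as in \cite{goldsmith}, and apply (\ref{region}) to long super-symbols with independent inputs for the different states. It then suffices to treat $n$ uses of one state. Let them have allocations $\pv^{(1)},\dots,\pv^{(n)}$, taken from a finite list in the proportions prescribed by the policy. Write $N_l$ for the corresponding received powers, and $\bar N$ for their mean.

Let the $l$th entry of $\tilde X_i$ be (\ref{gauss}) with powers $\pv^{(l)}$, independently over $l$. Let $\Theta$ be an independent Haar distributed $n\times n$ unitary matrix. We send
\[
X_i=\Theta\tilde X_i,
\]
let $V_i$ be the vector of the symbols $X_{ij}$, and let $U$ consist of $\Theta$ and the common Gaussian symbols. The powers are unchanged. Given $U$, the rotation can be undone and the noise stays white, so $I_k=\sum_lf_k(\pv^{(l)})$ for $k=1,2,3$.

The output $Y_0$ is spherically symmetric. Its squared norm $\rho$ has the law of $\sum_lN_l\xi_l$, with independent unit exponentials $\xi_l$. In polar coordinates,
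\[
h(Y_0)=h(\rho)+(n-1)E\log\rho+\log\frac{\pi^n}{(n-1)!}.
\]
Here $h(\rho)\ge h(N_1\xi_1)>0$. Also $E\log(\rho/n)=\log\bar N+o(1)$ by the law of large numbers. Indeed, the logarithms are uniformly integrable, because $\rho/\sum_l\xi_l$ lies between $1$ and a constant. Stirling's formula now gives
\[
I_4=h(Y_0)-n\log(\pi e)\ge n\log\bar N-o(n),
\]
which proves achievability.

For the converse, fix a state and a value of $U$. Let
\[
Q_i=s_{i0}\,\mathrm{Cov}(X_i|U),\qquad K_i=s_{i0}\,\mathrm{Cov}(X_i|V_i,U),\qquad 0\preceq K_i\preceq Q_i.
\]
The conditional values of $I_1,I_2,I_3$ are given by (\ref{f}), with the matrices $K_i,Q_i$ in place of $x_i,q_i$ and with log-determinants in place of logarithms. Only $\log\det(\mathbf I+K_1+K_2)$ depends on the eigenvectors.

Let $x_{1l},q_{1l}$ be the eigenvalues of $K_1,Q_1$ in decreasing order, and $x_{2l},q_{2l}$ those of $K_2,Q_2$ in increasing order. Then $x_{il}\le q_{il}$, and Fiedler's inequality \cite{fiedler} states that
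\[
\det(\mathbf I+K_1+K_2)\le\prod_l(1+x_{1l}+x_{2l}).
\]
Define a policy by drawing $U$ and a uniform index $l$, using these eigenvalues as powers, and setting $u_i=s_{i0}E\|E[X_i|U]\|^2/n$. It has the same average powers as the inputs, and its first three bounds are at least $I_k/n$. By the Cauchy--Schwarz inequality, $E\|Y_0\|^2/n\le E[N|S=s]$. The maximum entropy bound then gives $I_4/n\le\log E[N|S=s]$.
\end{Proof}

\section{Rate Maximization via Duality}

We now find the optimal policies for both regions. For $(\alpha,\beta,\gamma)\in\Lambda$ and $\lambda_1,\lambda_2>0$, let
\begin{equation}
L=\alpha f_1+\beta f_3+\gamma f_4-\lambda_1p_1-\lambda_2p_2,\qquad\psi(s)=\max_{\pv}L.
\end{equation}
Let $\psi^+(s)$ be the supremum, over laws of $\pv$ in state $s$, of $E[L]$ with $E[f_4]$ replaced by $\log E[N]$.

\begin{proposition}
The region $\cR$ is compact and convex, and
\begin{equation}\label{dual}
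\max_{\cR}\,(\mu_1R_1+\mu_2R_2)=
\min_{(\alpha,\beta,\gamma)\in\Lambda,\ \lambda_1,\lambda_2>0}
\big\{\lambda_1\pb_1+\lambda_2\pb_2+E[\psi(S)]\big\}.
\end{equation}
For any minimizing multipliers, a feasible policy is optimal if and only if
\begin{enumerate}\setlength{\itemsep}{0pt}
\item it meets both power constraints with equality;
\item $(\alpha,\beta,\gamma)$ attains the minimum in (\ref{Rmu});
\item it attains $\psi(s)$ in almost every state.
\end{enumerate}
The same holds for $\cR^+$ with $\psi^+$. If $S$ has no atoms, every point of $\cR$ is achieved by a deterministic policy.
\end{proposition}

\begin{Proof}
Under mixing of policies, $F_k$ and $E[p_i]$ are linear and $F_4^+$ is concave. This gives convexity.

For compactness, let $\mathcal Z(s)$ be the convex set of non-negative vectors $(z_1,\dots,z_4,P_1,P_2)$ such that some law of $\pv$ in state $s$ has its four bounds at least $z_1,\dots,z_4$ and its mean powers at most $P_1,P_2$. This set is closed. Indeed, laws with bounded means have a weakly convergent subsequence. Along it the $E[f_k]$ converge by (\ref{growth}), and the mean powers can only drop in the limit. For $\cR^+$, first replace $u_i$ by its mean, which does not decrease $E[N]$, and pass to a subsequence along which $u_i$ and $E[q_i]$ converge. If an amount $\delta_i$ of $E[q_i]$ is lost in the weak limit, add it to $u_i$. This increases $w$ by at least $\delta_1+\delta_2$, and so restores $E[N]$.

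A sequence of feasible policies gives vectors in $\mathcal Z(S)$ that are bounded in $L^1$. By (\ref{growth}), their first four coordinates are uniformly integrable. By Koml\'os' theorem \cite{komlos}, an $L^1$ bounded sequence has a subsequence whose Ces\`aro means converge almost surely. The limit lies in $\mathcal Z(S)$, retains the limiting rate bounds, and satisfies the power constraints by Fatou's lemma. A measurable selection of the corresponding laws is a policy, which proves compactness.

Next, maximize $\mu_2\Sigma+(\mu_1-\mu_2)R_1$ over policies and real $R_1,\Sigma$, subject to the power constraints and
\[
R_1\le F_1,\qquad R_1\le\Sigma,\qquad\Sigma\le F_3,\qquad\Sigma\le F_4.
\]
This problem is convex and satisfies Slater's condition, so its dual has a minimizer and there is no gap. Eliminating $R_1$ and $\Sigma$ restricts the multipliers of $F_1,F_3,F_4$ to $\Lambda$. The supremum over policies is taken state by state. It is infinite if some $\lambda_i=0$, because $\beta+\gamma\ge\mu_2>0$ and the signal $x_i$ alone gives $f_3=f_4=\log(1+x_i)$. This proves (\ref{dual}), and conditions 1--3 are the conditions for equality in weak duality. The argument for $\cR^+$ is the same.

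Finally, Aumann's theorem \cite{aumann} states that, on an atomless space, a set valued map into $[0,\infty)^6$ with measurable graph has the same set of integrals of selections as its convex hull. Apply it to the range of $\pv\mapsto(f_1,\dots,f_4,p_1,p_2)$.
\end{Proof}

The right hand side of (\ref{dual}) is a convex problem in four free variables. It remains to compute $\psi$ and $\psi^+$. Put
\[
M=\alpha+\beta,\qquad d=m_1-1,\qquad\ell_i=\lambda_i/s_{i0},\qquad\ell_0=(1/\ell_1+1/\ell_2)^{-1}.
\]
By the Cauchy--Schwarz inequality, the cheapest way to produce a given $w$ is $u_i=w(\ell_0/\ell_i)^2$, at cost $\ell_0w$. With this choice,
\begin{equation}\label{L}
L=\alpha f_1+\beta f_3+\gamma\log N-\ell_1q_1-\ell_2q_2-\ell_0w.
\end{equation}
For $0\le\theta\le\ell_0$, let $k_i=\ell_i-\theta>0$ and
\[
\Phi(\theta)=\max_{x_1,y_1,x_2,y_2\ge0}\{\alpha f_1+\beta f_3-k_1q_1-k_2q_2\}.
\]

We associate a list of candidates with each $\theta$. In cases 1--3 there is one candidate,
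\begin{equation}\label{wf}
q_1=\left(\frac M{k_1}-\min\{1,m_1\}\right)^+,\qquad
q_2=\left(\frac\beta{k_2}-\min\{1,m_2\}\right)^+,
\end{equation}
split as in Proposition 1. In case 4 the candidates are
\[
\begin{array}{c|cccc}
&x_1&y_1&x_2&y_2\\\hline
\fA&(M/k_1-1)^+&0&0&(\beta/k_2-m_2)^+\\
\fB&0&(M/k_1-m_1)^+&(\beta/k_2-1)^+&0\\
\fC&c&0&(\beta/k_2-1-c)^+&0\\
\fD&z-1&M/k_1-d-z&\beta/k_2-z&0
\end{array}
\]
Here $c=\big(\min\{M/k_1,\ \alpha/(k_1-k_2)^+\}-1\big)^+$, with $\alpha/0=\infty$, and $z$ is a real root of
\begin{equation}\label{quad}
k_2z^2+(k_2d-\beta)z+\alpha d=0.
\end{equation}
The candidates $\fC$ and $\fD$ are used only if $\alpha,\beta>0$, and $\fD$ only if its first three entries are positive.

\begin{proposition}
In every state the following hold.
\begin{enumerate}
\item $\Phi(\theta)$ is attained by one of the candidates, and only the smaller root of (\ref{quad}) is needed.
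\item If $\gamma=0$, then $\psi^+=\psi=\Phi(0)$. If $\gamma>0$, then
\begin{equation}\label{psiplus}
\psi^+(s)=\min_{0<\theta\le\ell_0}\left\{\Phi(\theta)+\theta-\gamma+\gamma\log\frac\gamma\theta\right\}.
\end{equation}
It is attained by time sharing between at most two maximizers of $\Phi(\theta^*)$, where $\theta^*$ is the minimizer. The common power is $w=\gamma/\theta^*-1-E[q_1+q_2]$, which is zero if $\theta^*<\ell_0$.
\item $\psi(s)$ is attained by a candidate for which
\begin{equation}\label{fix}
\theta=\min\left\{\ell_0,\frac\gamma{1+q_1+q_2}\right\},\qquad
w=\left(\frac\gamma{\ell_0}-1-q_1-q_2\right)^+.
\end{equation}
For each of (\ref{wf}), $\fA$, $\fB$ and $\fC$, this equation for $\theta$ has exactly one solution. For $\fD$ it has at most seven, which come from the roots of a quadratic and of a polynomial of degree at most five.
\end{enumerate}
\end{proposition}

\begin{Proof}
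{\em Part 1.} In cases 1--3, the proof of Proposition 1 reduces the problem to the two waterfilling problems solved by (\ref{wf}). In case 4, it reduces the problem to face $\fA$ if $\beta=0$, and to faces $\fA$ and $\fB$ if $\alpha=0$. For $\alpha,\beta>0$, it gives a maximizer on $\fA$ or one with $y_2=0$. If $y_2=x_2=0$, we may again pass to $\fA$. Thus some maximizer lies on $\fA$, $\fB$ or $\fC$, or else has $y_2=0$ and $x_1,y_1,x_2>0$.

On $\fA$ and $\fB$ the problem separates, and waterfilling gives the first two rows of the table. On $\fC$, the best $x_2$ is $(\beta/k_2-1-x_1)^+$. The remaining derivative in $x_1$ is
\[
\min\left\{\frac M{1+x_1}-k_1,\ \frac\alpha{1+x_1}-k_1+k_2\right\},
\]
which gives $x_1=c$. On each face the maximizer is unique.

If $y_2=0$ and $x_1,y_1,x_2>0$, put $z=1+x_1$. Stationarity in $y_1$ and $x_2$ gives $m_1+q_1=M/k_1$ and $z+x_2=\beta/k_2$. With $q_1$ and $x_1+x_2$ held fixed, the derivative in $x_1$ is
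\[
\frac\alpha z-\frac M{z+d}+k_2=\frac{k_2z^2+(k_2d-\beta)z+\alpha d}{z(z+d)}.
\]
It must vanish, which gives $\fD$. It changes from positive to negative only at the smaller root.

{\em Part 2.} The case $\gamma=0$ is immediate. For $\gamma>0$ we have
\[
\gamma\log E[N]\le\theta E[N]-\gamma+\gamma\log(\gamma/\theta),
\]
with equality exactly when $E[N]=\gamma/\theta$. Since $(\theta-\ell_0)w\le0$, the right hand side of (\ref{psiplus}) is an upper bound on $\psi^+$.

The function minimized in (\ref{psiplus}) is convex, and tends to infinity as $\theta\to0$. By Danskin's theorem, the left and right derivatives of $\Phi$ at $\theta^*$ are the least and greatest values $t_-,t_+$ of $q_1+q_2$ over its maximizers. If $\theta^*<\ell_0$, then $t_-\le\gamma/\theta^*-1\le t_+$. We mix two maximizers so that the mean of $q_1+q_2$ is $\gamma/\theta^*-1$, and take $w=0$. If $\theta^*=\ell_0$, then $t_-\le\gamma/\ell_0-1$. We use the maximizer with total $t_-$, and take $w=\gamma/\ell_0-1-t_-$. In both cases the upper bound is attained.

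{\em Part 3.} For fixed $x_i,y_i$, the best $w$ in (\ref{L}) is the one in (\ref{fix}), and then $\gamma/N=\theta$. Hence the first order conditions of $L$ in $x_i,y_i$ are those of the objective of $\Phi(\theta)$. The reductions in part 1 keep $N$ fixed, so they apply to $L$ as well. On the concave faces the first order conditions identify the listed candidate. Off these faces they give $\fD$, with either root.

For (\ref{wf}), $\fA$, $\fB$ and $\fC$, the total $q_1+q_2$ is continuous in $\theta$. It is also non-decreasing, being the derivative of the convex optimal value on that face. The equation for $\theta$ therefore has exactly one solution.

For $\fD$, equation (\ref{quad}) expresses everything in terms of $z$:
\[
k_2=\frac{\beta z-\alpha d}{z(z+d)},\quad\theta=\ell_2-k_2,\quad k_1=\ell_1-\theta,\quad
1+q_1+q_2=\frac M{k_1}-d+\frac{Mdz}{\beta z-\alpha d}.
\]
The equation $\theta=\ell_0$ is quadratic in $z$. The equation $\theta(1+q_1+q_2)=\gamma$ has degree at most five after clearing denominators. It is not an identity, because its left hand side has a pole at $z=\alpha d/\beta$. (If $\ell_1=\ell_2$, the term $M/k_1$ also has a pole there, with a residue of the same sign.)
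\end{Proof}

\subsection{Properties of the Optimal Power Allocation}

We next show that the new allocations and the larger region are needed in ordinary fading models. We say that $S$ has {\em full support} if every non-empty open subset of $(0,\infty)^4$ has positive probability. Independent Rayleigh or Rician links, with any mean gains, have this property. Let $\bar R_i$ be the largest value of $R_i$ in $\cR$.

\begin{proposition}
Suppose that $S$ has full support, and let the power budgets be arbitrary.
\begin{enumerate}
\item Every policy maximizing the sum rate of $\cR$ has $p_{12},p_{20}>0$ in case 4 with positive probability. If $\mu_1>\mu_2$, every optimal policy whose rate pair has $R_2>0$ has $p_{10},p_{12},p_{20}>0$ in case 4 with positive probability. The condition $R_2>0$ holds whenever $\mu_1/\mu_2$ is close enough to $1$.
\item Every point of $\cR$ with $R_1<\bar R_1$ and $R_2<\bar R_2$ is an interior point of both $\cR^+$ and $\cW_1$, relative to the non-negative quadrant.
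\end{enumerate}
\end{proposition}

\begin{Proof}
For fixed $\lambda_1,\lambda_2$, we use $(\ell_1,\ell_2,m_1,m_2)$ as coordinates for the state. Every non-empty open set in these coordinates has positive probability.

{\em Part 1.} Take minimizing multipliers in (\ref{dual}). If $\beta=0$, every maximizer of $L$ has $q_2=0$, because moving $q_2$ into $w$ lowers the cost. This forces $R_2=0$. If also $\mu_1=\mu_2$, then $\alpha=0$, so $q_1=0$ too and the sum rate is zero. Hence $\beta>0$ in both situations considered. Moreover, $R_2>0$ means that $F_1<\Sigma$, and then condition 2 of Proposition 3 gives $\alpha=\mu_1-\mu_2$.

Let $m^\circ=M/\alpha$ if $\alpha>0$, and $m^\circ=1$ otherwise. For small $\epsilon$, consider the open set of case 4 states
\[
\epsilon<\ell_1,\ell_2<2\epsilon,\qquad m^\circ<m_1<2m^\circ,\qquad m_2>1/\epsilon.
\]
The allocation $y_1=x_2=1/\epsilon$, with all other powers zero, gives
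\[
L\ge(\mu_1+\beta)\log(1/\epsilon)-O(1).
\]
If instead $y_1=0$ or $x_2=0$, then $f_1\le\log N$ and $f_3\le\log N+\log(1+\epsilon N)$. The cost is at least $\ell_0(N-1)\ge\epsilon(N-1)/2$, so
\[
L\le\mu_1\log N+\beta\log(1+\epsilon N)-\epsilon(N-1)/2\le\mu_1\log(1/\epsilon)+O(1).
\]
Both $O(1)$ terms are uniform on the set. For small $\epsilon$, every maximizer there has $y_1,x_2>0$. If $\alpha>0$, it also has $x_1>0$, since at $x_1=0$ moving power from $y_1$ to $x_1$ increases $L$ at a rate of at least $\alpha-M/m_1>0$. The first two claims now follow from Proposition 3.

The rate $\bar R_1$ is attained with $q_2=0$, as one sees by moving $q_2$ into $u_2$. Such a policy cannot maximize the sum rate, so the maximum sum rate $R_{\rm sum}$ exceeds $\bar R_1$. Hence $R_2>0$ whenever $\mu_2R_{\rm sum}>\mu_1\bar R_1$.

{\em Part 2.} Given a policy, include the random allocation $\pv$ in $U$. This leaves $F_1,F_2,F_3$ unchanged. The fourth bound becomes $F_4'=h(Y_0|S)-\log(\pi e)$, where $Y_0$ given $S$ is a mixture of the laws $\mathcal{CN}(0,N)$. It is concave in the policy, and $F_4\le F_4'\le F_4^+$. The resulting convex region $\cR'$ therefore satisfies
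\[
\cR\subseteq\cR'\subseteq\cR^+\cap\cW_1.
\]

Suppose that the given point is not interior to $\cR'$. Then it maximizes some non-zero, non-negative weighted sum over $\cR'$, say with $\mu_1\ge\mu_2$. Since $R_1<\bar R_1$, we have $\mu_2>0$ and $R_2>0$. Take optimal multipliers for $\cR'$, which exist by Slater's condition as in Proposition 3. The two regions have the same optimal value, and $F_4'\ge F_4$. So these multipliers also minimize (\ref{dual}), and
\begin{equation}\label{nogain}
\sup_{\rm policies}\big\{\alpha F_1+\beta F_3+\gamma F_4'-\lambda_1E[p_1]-\lambda_2E[p_2]\big\}=E[\psi(S)].
\end{equation}
We will contradict (\ref{nogain}).

As in part 1, $\beta>0$. We claim that $\gamma>0$ as well. If $\gamma=0$, every maximizer of $L$ has $w=0$. It also has $f_3\ge\log(1+q_1+q_2)=f_4$. In cases 1--3 this holds because $f_3=g_1+g_2$. In case 4 it follows by comparison with $x_i=q_i$, which maximizes $f_1$. The inequality is strict on the open set $m_1<1$, $\ell_1<M$, where $q_1>0$. Thus $F_3>F_4$, which contradicts $\beta>0$ by condition 2 of Proposition 3.

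We now construct a state in which two maximizers of $L$ have different values of $N$. Choose $\ell_1=\alpha+\beta/2$. Then choose $\ell_2$ and $m_1$ with
\[
\ell_2<\beta/2,\qquad\gamma\ell_2<\beta\ell_1,\qquad m_1>\max\{1,\ M/(\ell_1-\ell_0)\},
\]
and let $m_2\ge1$ vary. Optimality in $w$ implies $\gamma/N\le\ell_0$. At a maximizer, therefore,
\[
\frac{\partial L}{\partial y_1}=\frac M{m_1+q_1}+\frac\gamma N-\ell_1<0,
\]
so $y_1=0$. By the proof of Proposition 1, for $m_2>1$ we get $\psi=\max\{\psi_{\fA},\psi_{\fC}\}$, where these are the maxima of $L$ on the two faces.

On $\fC$, moving power from $x_1$ to $x_2$ increases $L$, because $\ell_1-\ell_2>\alpha$. The unique maximizer on $\fC$ is then
\[
x_1=w=0,\qquad 1+x_2=N_{\fC}:=(\beta+\gamma)/\ell_2>1.
\]
Here $w=0$ is optimal because $\gamma\ell_2<\beta\ell_1$ is equivalent to $\gamma/N_{\fC}<\ell_0$. In particular, $\psi_{\fC}$ does not depend on $m_2$.

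At $m_2=1$, the allocation $y_2=N_{\fC}-1$ on $\fA$ has value $\psi_{\fC}$. Increasing $x_1$ improves it, since $\ell_1<M$, so $\psi_{\fA}>\psi_{\fC}$. For $m_2>\beta/(\ell_2-\ell_0)$, the maximizer on $\fA$ has $y_2=0$ and lies on $\fC$, so $\psi_{\fA}\le\psi_{\fC}$. By continuity, $\psi_{\fA}=\psi_{\fC}$ for some $m_2>1$.

At this $m_2$, the maximizer on $\fA$ has $y_2>0$, for otherwise it would be a second maximizer on $\fC$. Suppose that it has $N=N_{\fC}$. Then $\gamma/N<\ell_0$, so $w=0$. Stationarity in $y_2$ gives
\[
\frac\beta{m_2+y_2}=\ell_2-\frac\gamma N=\frac\beta N=\frac\beta{1+x_1+y_2}.
\]
Hence $x_1=m_2-1>0$ and $f_3=\log(1+x_1+y_2)$. Moving all of $y_2$ into $x_2$ then leaves $L$ unchanged, and gives a maximizer on $\fC$ with $x_1>0$. This is impossible, so the two maximizers have different values of $N$.

Mix these two power vectors with equal probabilities. Entropy is strictly concave and $\gamma>0$, so the contribution of this state to the left hand side of (\ref{nogain}) exceeds $\psi$. With the two vectors held fixed, this contribution is continuous in the state, and so is $\psi$. The strict inequality therefore holds on an open set. Using the mixture there, and a maximizer of $L$ elsewhere, contradicts (\ref{nogain}).
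\end{Proof}

The next result bounds what any other inputs can add. It also shows that the conditions $R_i<\bar R_i$ above cannot simply be dropped.

\begin{proposition}
Let $\delta=\Pr(m_1>1,\,m_2>1)\log2$. For every $n$ and every $(R_1,R_2)\in\cW_n$,
\[
\big((R_1-\delta)^+,\,(R_2-\delta)^+\big)\in\cR.
\]
In particular, $\cW_n=\cR$ if case 4 has probability zero. For any fading, the largest value of $R_i$ in $\cW_n$ is $\bar R_i$.
\end{proposition}

\begin{Proof}
Fix a state, and put
\[
q_i=\frac{s_{i0}}nE\big\|X_i-E[X_i|U]\big\|^2,\qquad u_i=\frac{s_{i0}}nE\big\|E[X_i|U]\big\|^2.
\]
As in Proposition 2, $I_4\le n\log N$. Given $U$ and $X_j$, both observations of $X_i$ are stochastically degraded versions of the stronger one, say $Y^*$. Hence
\[
I_i\le I(V_i;Y^*|U)+I(X_i;Y^*|V_i,U)=I(X_i;Y^*|U)\le ng_i.
\]
Conditional independence gives $I_3\le I_1+I_2$. In cases 1--3, the allocation of Proposition 1 attains all of these upper bounds.

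In case 4, let $e_i=q_im_i/(q_i+m_i)$. This is the mean square error per symbol in the linear estimation of $\sqrt{s_{i0}}(X_i-E[X_i|U])$ from $Y_j$ and $U$. The two estimation errors are centered and independent given $U$. Adding $Y_1,Y_2$ to the output in the last term of $I_3$, we obtain
\begin{align*}
I_3&\le I(X_1;Y_2|U)+I(X_2;Y_1|U)+I(X_1,X_2;Y_0|Y_1,Y_2,V_1,V_2,U)\\
&\le n\big[\log(1+q_1/m_1)+\log(1+q_2/m_2)+\log(1+e_1+e_2)\big].
\end{align*}
Use the Gaussian allocation $x_i=e_i$. Since $e_i\le m_i$, we have $r_i\ge\log(1+q_i/m_i)-\log2$. Also $(1+q_i/m_i)(1+e_i)\ge1+q_i$. Thus $f_i\ge I_i/n-\log2$ and $f_3\ge I_3/n-2\log2$.

After averaging, the individual bounds lose at most $\delta$, the third loses at most $2\delta$, and the fourth loses nothing. Together with $F_3\ge\max\{F_1,F_2\}$, this proves the first claim.

Finally, $R_i\le\min\{E[g_i],E[\log N]\}$. A Gaussian policy achieves at least this rate if user $i$ attains (\ref{g}) and user $j$ moves $q_j$ into $u_j$.
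\end{Proof}

\section{Numerical Examples}

The examples below have a single case 4 state with $s_{10}=s_{20}=1$, so they can be checked by hand.

First, let $s_{12}=s_{21}=1/m$ with $m>1$, and $\pb_1=\pb_2=P\ge4m$. The rule $p_{12}=p_{21}=0$ gives a sum rate of at most $\log(1+2P)$. On face $\fA$, take $q_1=q_2=2\sqrt{mP}$ and put the remaining power into the common signal. Then $f_3\ge\log(1+4P)$, and the sum rate is $\log(1+4P-4\sqrt{mP})$. As $P\to\infty$, the loss of the rule tends to $\log2$, that is, one bit. No fading law gives a larger loss, since $N\le2(1+s_{10}p_1+s_{20}p_2)$, while the rule attains $E\log(1+s_{10}p_1+s_{20}p_2)$ without a common signal.

Second, let $s_{12}=1/3$, $s_{21}=1/15$, $(\pb_1,\pb_2)=(91/18,\,128/9)$ and $\muv=(5,4)$. Take
\[
(\alpha,\beta,\gamma,\lambda_1,\lambda_2)=(1,\,1,\,3,\,2/5,\,1/5),\qquad\theta=\ell_0=2/15.
\]
The roots of (\ref{quad}) are $3$ and $10$. The candidates $\fA,\fB,\fC,\fD$ give the values $2.296$, $2.407$, $2.584$ and $2.618$ in $\Phi(\theta)$. Since $\beta/m_2=k_2$, every maximizer has $y_2=0$, and so $\fD$ is the only one. With $w=5$ it reads
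\[
(p_{10},p_{12},p_{U_1})=(2,\,5/2,\,5/9),\qquad(p_{20},p_{21},p_{U_2})=(12,\,0,\,20/9).
\]
It meets both budgets, and has $F_1=\log4.5$ and $F_3=F_4=\log22.5$. By Propositions 3 and 4 it is the unique optimal policy, with rates $(\log4.5,\,\log5)$. User 1 needs all three of its signals.

Third, rotation can help even without fading. Let $s_{12}=1/2$, $s_{21}=1/3$, and
\[
a=\big(2/3-\log(3/2)\big)^{-1}\approx3.8285.
\]
For the sum rate take $\alpha=0$, and scale $\muv$ so that $\beta=1$. Let $k_1=1/a$, $k_2=1/3$ and $\theta=\ell_0=\sqrt{k_1k_2}$. The candidates $\fA=(a-1,0,0,0)$ and $\fB=(0,a-2,2,0)$ then tie. Use each for half of the time, with
\[
\bar N=a\sqrt{3/2},\qquad w=\bar N-a-1/2,\qquad\gamma=\theta\bar N.
\]
Let the budgets be the powers used, approximately $2.430$ and $1.079$. Then $F_3=F_4^+=\log\bar N\approx1.5452$, and this is the maximum sum rate of $\cR^+$.

A policy attaining this value in $\cR$ would need $N=\bar N$ almost surely, and could use only maximizers of $\Phi(\theta)$. By the proof of Proposition 1, each maximizer has the same $q_1+q_2$ and $f_3$ as $\fA$ or $\fB$. Those of type $\fB$ have $N\ge a+1>\bar N$, and those of type $\fA$ have $f_3=\log a<\log\bar N$. So the sum rate of $\cR$ is strictly smaller. The gain here is small. Using common power $2w$ with $\fA$ and none with $\fB$ comes within $5\times10^{-4}$ nats of it without rotation.

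\section{Conclusions}

We have characterized the optimal power allocation for the two user fading cooperative MAC with Gaussian block Markov superposition coding, in all four cases and on the whole boundary. When both inter-user links are weak, the sum rate needs only one direct signal at a time. Other boundary points may require the user with the larger weight to split its power between the receiver and its partner.

We have also shown that Gaussian codebooks are optimal for this scheme when such states do not occur, and strictly suboptimal under fading with full support. A rotation selected by the common message achieves the larger region $\cR^+$, whose optimal policies follow from one scalar convex minimization in each state. We have not determined whether inputs that are non-Gaussian given the common codeword can improve on $\cR^+$. Proposition 6 limits any such improvement to $\Pr(m_1>1,m_2>1)$ bits per user. A similar entropy maximization arises in the unresolved question of Gaussian optimality for the Z-interference channel \cite{liu}. The capacity region of the cooperative MAC remains open.

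\end{document}
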